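\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[T1]{fontenc}

\begin{document}
\title{Exponentially Accurate Autonomous Prediction of Chaotic Time Series using Neuromorphic Networks without Virtual Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exponentially Accurate Prediction with Neuromorphic Networks}
\institute{}
\maketitle

\begin{abstract}
Neuromorphic nanowire networks can act as physical reservoirs for forecasting chaotic signals. Recent simulations of 500-node networks predicted the Mackey--Glass (MG) series autonomously for 100 timesteps, with accuracies of about 90\% using virtual nodes and 76--82\% without them. This study proves error bounds for the same junction dynamics under a different drive, in which pulses are applied in turn to $\tau$ contact electrodes and each readout node is sampled once per timestep. For every 2-connected network and almost every choice of junction off-conductances, a linear readout of $N_r$ nodes attains a uniform one-step error below $2\times1.5^{-N_r}$. Exponential convergence is the best possible for general analytic nonlinearities. With noise-free readouts and delays $\tau=18$ and $21$, 100 readout nodes give an accuracy above 99.99\% over 500 timesteps, and the guaranteed horizon grows linearly with $N_r$. These bounds require very high readout precision. A second, explicitly designed network reaches one-step error $\delta$ while tolerating readout noise of order $\delta^2$, and exceeds 99.3\% accuracy over 100 timesteps with 497 nodes. In both cases the prediction stays bounded for all time. All results are theorems about the circuit model, and no simulations or experiments are reported.

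\keywords{physical reservoir computing \and nanowire networks \and Mackey--Glass \and autonomous prediction \and approximation rates}
\end{abstract}

\section{Introduction}

An autonomous forecaster receives its own output as its next input. For a chaotic signal, errors are then amplified at an exponential rate, so a long forecast requires an extremely accurate one-step model.

Reservoir computing (RC) builds such a model by training a linear readout on the states of a fixed dynamical system. Software reservoirs predict the Mackey--Glass (MG) series \cite{mackey} very accurately \cite{jaeger}, and delayed inputs combined with polynomial features can replace the reservoir altogether \cite{gauthier}. In physical reservoir computing (PRC), the features must instead be produced by a material. Self-assembled nanowire networks produce them through memristive junctions coupled by Kirchhoff's laws \cite{hochstetter,xu2025}.

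Previous studies of autonomous MG prediction with these networks have been empirical. Ref.~\cite{milano} relied on virtual nodes (VNs), i.e.\ several samples of each node per timestep. The closest work, and to our knowledge the best result for this class of reservoir, is that of Rajesh et al.~\cite{rajesh}. Over 100 timesteps at delays $\tau=18$ and $21$, they obtained accuracies of 90.4\% and 89.7\% with VNs, and 81.5\% and 76.2\% without. They suggested that larger networks might close this gap, and left both the scaling with size and a rigorous long-horizon analysis open. Related theory gives circuits whose computational capacity grows linearly with size \cite{sheldon}, and an equivalence between certain memristor circuits and echo state networks \cite{kamsma}. Neither gives a forecasting error for a nanowire network of given topology.

This study derives such errors, without VNs. The main step is to show that the node voltages of a generic nanowire network are linearly independent functions of a single stored input value. Each additional readout node then supplies one more polynomial degree. Three ideas are taken from earlier work: rotating the input among physical elements \cite{liang}, describing memristor circuits by flux and charge \cite{corinto}, and the convergence of nearly flat analytic features to polynomials \cite{driscoll}. Sec.~\ref{sec:methods} specifies the model and the drive, and Sec.~\ref{sec:results} states, proves and discusses the bounds.

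\section{Methods}\label{sec:methods}

The junction dynamics, benchmark and error metric follow Ref.~\cite{rajesh}. The electrodes and their drive are different, the junctions may have unequal off-conductances, and the weight of the skip connection is trained.

\subsection{Neuromorphic Network}

The network is a finite simple graph whose nodes are nanowires and whose edges are junctions. Node voltages obey Kirchhoff's laws. A junction $e$ with voltage $v_e$ has a state $x_e$, initially zero, which satisfies
\begin{equation}\label{eq:state}
\dot x_e=\begin{cases}
(|v_e|-V_{\rm set})\operatorname{sgn}(v_e)&|v_e|>V_{\rm set}\\
0&V_{\rm reset}\le|v_e|\le V_{\rm set}\\
b(|v_e|-V_{\rm reset})\operatorname{sgn}(x_e)&|v_e|<V_{\rm reset},
\end{cases}
\end{equation}
with $b>0$ and $0<V_{\rm reset}<V_{\rm set}$. At zero voltage, $|x_e|$ falls at the constant rate $\nu=bV_{\rm reset}$ and stops at zero. The conductance is
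\begin{equation}
g_e(x_e)=a_e+\Gamma(|x_e|),
\end{equation}
where $a_e>0$ is the off-conductance. Only states $|x_e|\le x_1$ are used, for some $x_1$ below saturation. The function $\Gamma$ is assumed to be real analytic near $[0,x_1]$ and not a polynomial, with $\Gamma(0)=0$ and $\Gamma'>0$ on $[0,x_1]$. Tunnelling across a closing gap, as in Ref.~\cite{hochstetter}, is the motivating example. No particular formula is needed.

One node is the ground and another is called the hub, $h$. Every edge is assumed to lie on a simple path from hub to ground, as it does in any 2-connected graph. In a general connected graph the other edges carry no current and can be deleted, along with any nodes left isolated. The number of remaining non-ground nodes is denoted $M$.

In addition, $\tau$ electrodes are each joined to the hub by one \emph{contact} junction. The contacts obey Eq.~\eqref{eq:state} and have conductance $g_c(x)=a_c+\kappa\Gamma(|x|)$, with $a_c,\kappa>0$. The rest of the network is called the \emph{bulk}.

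\subsection{Mackey-Glass Time Series}

The signal satisfies
\begin{equation}\label{eq:mg}
y[n+1]=(1-\gamma)y[n]+F(y[n-\tau]).
\end{equation}
The MG series has $\gamma=0.1$ and $F=\beta f$, where $\beta=0.2$ and $f(y)=y/(1+y^{10})$. The initial history may be any sequence in $I=[0.04,1.5]$. This interval is invariant (Sec.~\ref{sec:long}).

\subsection{Physical Reservoir Computing}

A uniform error bound requires a change of drive. Suppose that all input nodes carry the same mean-centred signal, as in Ref.~\cite{rajesh}. When $y[n]$ equals the mean, every node voltage vanishes, so the non-VN prediction cannot depend on $y[n-\tau]$. Since $\beta f$ varies by more than $0.138$ on $I$, the one-step error exceeds $0.069$ for some history in $I$, at every network size.

The following drive is used instead. Each timestep lasts a time $\Delta$, with $\tau\nu\Delta\le x_1$. Set $x_*=\nu\Delta/8$. In step $n$, the input is $u_n\in I$, electrode $n \bmod \tau$ is active, and there are three phases.
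\begin{enumerate}
\item \emph{Read.} The active electrode is held at voltage $A$ for a time $t_r\le\Delta/4$, where $At_r<x_*$. The hub and the other electrodes float. At the end of the pulse, $N_r$ node voltages are sampled once, giving the vector $\mathbf r_n$.
\item \emph{Rest.} The hub and all electrodes are grounded until time $\Delta/2$.
\item \emph{Write.} For the second half of the step, the hub and the inactive electrodes stay grounded, and the active electrode is held at
\begin{equation}
V_{\rm set}+2(\tau-1)\nu+2(\xi_0+\alpha u_n)/\Delta .
\end{equation}
The bias $\xi_0$ and amplitude $\alpha>0$ satisfy $0<\xi_0+\alpha u<x_*$ for $u\in I$.
\end{enumerate}
The drive electronics store no past inputs. The schedule does use $\tau$, which therefore has to be known or selected as a hyperparameter.

\begin{lemma}\label{lem:memory}
There is a function $\mathbf R$, independent of $n$, $\xi_0$ and $\alpha$, such that $\mathbf r_n=\mathbf R(\xi_0+\alpha u_{n-\tau})$ after the first $\tau$ steps.
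\end{lemma}
\begin{proof}
An inactive contact has zero voltage in every phase, because it either carries no current or has both ends grounded. The bulk has zero voltage outside the read phase.

Suppose a read starts with the bulk states at zero and the active contact in $[0,x_*)$. No junction voltage exceeds $A$, so these states end the read below $2x_*$ in magnitude. The rest phase lasts at least $\Delta/4$, and $\nu\Delta/4=2x_*$, so they all return exactly to zero. The write phase then raises the active contact to $(\tau-1)\nu\Delta+\xi_0+\alpha u_n$. During the next $\tau-1$ steps it decays to $\xi_0+\alpha u_n$.

By induction, every read after the first $\tau$ steps starts with the bulk at zero and the active contact at $\xi_0+\alpha u_{n-\tau}$. These data determine the read. \qed
\end{proof}

\subsection{Training and Autonomous Prediction}

The predictor is linear and does not change from step to step:
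\begin{equation}
\hat y[n+1]=w_0u_n+\mathbf W\mathbf r_n .
\end{equation}
It is driven with $u_n=y[n]$ for $-\tau\le n\le0$, and with $u_n=\hat y[n]$ afterwards.

The weights $(w_0,\mathbf W)$ can be fitted by ridge regression, with coefficient $\lambda$, to exact transitions of Eq.~\eqref{eq:mg}. Each transition supplies a pair $(u,\tilde u)=(y[n],y[n-\tau])\in I^2$. Let $\mathcal P$ be the space of functions $cu+p(\tilde u)$, where $p$ is a polynomial of degree below $N_r$. The coverage of the training set is measured by the least $\Lambda$ for which
\begin{equation}
\max_{I^2}|P|\le\Lambda\,\operatorname{rms}_{\rm train}(P)\qquad\text{for all }P\in\mathcal P .
\end{equation}
It depends only on the data and $N_r$, and is assumed finite.

One suitable set has $2N_r$ transitions, obtained by choosing initial histories with $u$ at either endpoint of $I$ and $\tilde u$ at the $N_r$ Chebyshev--Gauss points of $I$. Rescale $I$ to $[-1,1]$ and let $T_k$ be the Chebyshev polynomials. The functions $u$, $1$ and $\sqrt2\,T_k(\tilde u)$, $1\le k<N_r$, are orthonormal on this set, and their squares sum to at most $2N_r$ on $I^2$. Hence $\Lambda\le\sqrt{2N_r}$.

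\subsection{Performance Metrics}

The \emph{one-step error} is the worst case over all histories in $I$,
\begin{equation}
\max_{(u,\tilde u)\in I^2}\bigl|w_0u+\mathbf W\mathbf R(\xi_0+\alpha\tilde u)-(1-\gamma)u-F(\tilde u)\bigr| .
\end{equation}
When noise of level $\eta$ is present, the maximum also runs over perturbations of each sampled voltage by at most $\eta$. Over $T$ autonomous steps, the normalised root mean squared error (NRMSE) is the rms of $\hat y-y$ divided by the range $y_{\max}-y_{\min}$ of the true signal in that window. Accuracy means $1-\mathrm{NRMSE}$.

\section{Results and Discussion}\label{sec:results}

Two kinds of network are considered: a generic network of arbitrary topology, and a graded network designed to tolerate noise. The bounds are first stated and compared with earlier results. Their proofs and long-horizon consequences follow.

\subsection{Short-Term Autonomous Prediction}

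Let $E(F)$ denote the uniform distance on $I$ from $F$ to the polynomials of degree below $N_r$.

\begin{theorem}[Generic networks]\label{thm:generic}
Fix the graph, the contacts and any $N_r\le M$ non-ground bulk nodes as readouts. For Lebesgue-almost every vector $(a_e)$ of off-conductances, there are $A$, $t_r$ and $\xi_0$ such that the following hold for every continuous $F$.
\begin{enumerate}
\item[(a)] If $\delta>E(F)$, then for all sufficiently small $\alpha$ there are weights with one-step error at most $\delta$ and $\|\mathbf W\|_1=O(\alpha^{1-N_r})$.
\item[(b)] If $\delta>(1+\Lambda)E(F)$, ridge regression gives one-step error at most $\delta$, provided that $\alpha$ and then $\lambda$ are sufficiently small.
\end{enumerate}
For the MG series, $E(\beta f)<1.6\times1.5^{-N_r}$.
\end{theorem}

\begin{theorem}[Graded networks]\label{thm:graded}
There are constants $A,\xi_0,\alpha,t_0,C>0$, independent of $m$, with the following property. For every $m\ge1$ there is a network with $m+\tau+2$ nodes and $m+1$ readouts such that, for each $t_r\le t_0$, some weights with $\|\mathbf W\|_1\le C/t_r$ give an MG one-step error of at most
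\begin{equation}\label{eq:graded}
m^{-2}+C(t_r+\eta/t_r)
\end{equation}
under readout noise of level $\eta$.
\end{theorem}

\begin{proposition}[Closed loop]\label{prop:loop}
Let $\tau\ge18$, and suppose that the MG one-step error is at most $\delta\le10^{-3}$. For every initial history in $I$, the prediction remains in $I$ for all time, and
\begin{equation}\label{eq:loop}
|\hat y[n]-y[n]|\le\frac{\delta\,1.055^{\,n+\tau}}{0.305},\qquad
\mathrm{NRMSE}\le\frac{10.3\,\delta\,1.055^{\,T+\tau}}{\sqrt T\,(y_{\max}-y_{\min})}.
\end{equation}
\end{proposition}

\begin{table}[htbp]
\centering
\caption{Autonomous NRMSE. The first two rows are simulation means from Ref.~\cite{rajesh}, listed as $\tau=18$ / $\tau=21$. The other rows are upper bounds from Eq.~\eqref{eq:loop}, valid for both delays and for every test window with $y_{\max}-y_{\min}\ge0.5$. A dash means that the bound is uninformative.}
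\label{tab:main}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{@{}lcc@{}}
\toprule
\textbf{Method}&$T=100$&$T=500$\\
\midrule
VN, 500 nodes \cite{rajesh}&0.0955 / 0.1025&0.172 / 0.206\\
Non-VN, 500 nodes \cite{rajesh}&0.1847 / 0.2381&0.174 / 0.226\\
\midrule
Graded, $N_r=475$, small noise&$<7\times10^{-3}$&--\\
Generic, $N_r=50$, noise-free&$<5\times10^{-5}$&--\\
Generic, $N_r=100$, noise-free&$<2\times10^{-13}$&$<10^{-4}$\\
Generic, $N_r=475$, noise-free&$<10^{-78}$&$<10^{-69}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:main} evaluates these bounds. The generic rows use ridge regression on the Chebyshev training set, with $\delta=2(1+\sqrt{2N_r})\,1.5^{-N_r}$. The graded row uses $m=474$, with $t_r$ and $\eta$ small enough that Eq.~\eqref{eq:graded} is below $5\times10^{-6}$. Every case fits within 500 nodes including electrodes, and has fewer driven terminals than the 25 input nodes of Ref.~\cite{rajesh}. The VN readout of that study used more than 9,000 features, compared with at most 476 here.

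The entries for generic networks describe exact arithmetic. Noise adds up to $\eta\|\mathbf W\|_1$ to the one-step error, and the weights grow rapidly as $\alpha$ decreases. Theorem~\ref{thm:graded} has a slower rate but a much milder precision requirement: taking $t_r$ proportional to $\delta$ gives error $\delta$ with $O(\delta^{-1/2})$ nodes and noise of order $\delta^2$. The device-dependent constants are not evaluated in either theorem. They may be large, since the read pulse operates on weakly formed junctions. It is therefore not claimed that hardware or double-precision simulation reaches the tabulated values.

\subsection{Polynomial Features from Generic Networks}

Theorem~\ref{thm:generic} is proved by studying the bulk response to an injected charge, transferring its properties to the read pulse, and then letting $\alpha$ tend to zero.

Let $\mathbf B$ be the incidence matrix of the bulk with the ground row removed. Its columns $\mathbf d_e$ span $\mathbb R^M$, because the graph is connected. Define
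\[
\mathbf L=\mathbf B\operatorname{diag}(a_e)\mathbf B^\top,\qquad
\mathbf z^0=\mathbf L^{-1}\mathbf 1_h,\qquad p_e=\mathbf d_e^\top\mathbf z^0,
\]
where $\mathbf 1_h$ is the unit vector of the hub. Thus $p_e$ is the voltage on junction $e$ when unit current enters the unformed network at the hub.

\begin{lemma}\label{lem:distinct}
For almost every $(a_e)$, the numbers $|p_e|$ are nonzero and pairwise distinct.
\end{lemma}
\begin{proof}
Each $p_e$ is rational in $(a_e)$, so it suffices to show that no $p_e$, and no $p_e\pm p_{e'}$ with $e\ne e'$, vanishes identically.

Give conductance $1$ to a simple hub--ground path through $e$, and conductance $\epsilon$ to all other edges. The unit electrical flow minimises dissipation, so its dissipation is at most the length of the path. Currents off the path are therefore $O(\sqrt\epsilon)$, and $|p_e|\to1$ as $\epsilon\to0$. Hence $p_e\not\equiv0$.

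At a point where every $p_e$ is nonzero, the derivatives $\partial\mathbf z^0/\partial a_e=-p_e\mathbf L^{-1}\mathbf d_e$ span $\mathbb R^M$. The values of $\mathbf z^0$ thus fill an open set. The graph is simple, so $\mathbf d_e\pm\mathbf d_{e'}\ne0$, and $p_e\pm p_{e'}\not\equiv0$. \qed
\end{proof}

For such conductances, orient the edges so that every $p_e>0$. Write $\Gamma(x)=\sum_{k\ge1}\Gamma_kx^k$ near zero and put $\Psi_e(x)=a_ex+\int_0^x\Gamma$. The equation
\begin{equation}\label{eq:flux}
\sum_e\mathbf d_e\,\Psi_e(\mathbf d_e^\top\boldsymbol\phi)=q\,\mathbf 1_h
\end{equation}
has Jacobian $\mathbf L$ at $\boldsymbol\phi=0$. It therefore has a unique small solution $\boldsymbol\phi(q)$, analytic near $q=0$. Let $\mathbf z(q)=\boldsymbol\phi'(q)$.

\begin{lemma}\label{lem:rank}
For almost every $(a_e)$, the $M$ components of $\mathbf z(q)$ are linearly independent functions of $q$.
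\end{lemma}
\begin{proof}
Fix $(a_e)$ as in Lemma~\ref{lem:distinct} and replace $\Gamma$ by $\epsilon\Gamma$. The Taylor coefficients $\mathbf Z_k(\epsilon)$ of $\mathbf z$ at $q=0$ are polynomials in $\epsilon$, because solving Eq.~\eqref{eq:flux} order by order inverts only $\mathbf L$. Differentiating that equation in $q$ gives
\[
\Bigl(\mathbf L+\epsilon\sum_e\Gamma(\mathbf d_e^\top\boldsymbol\phi)\,\mathbf d_e\mathbf d_e^\top\Bigr)\mathbf z=\mathbf 1_h .
\]
At $\epsilon=0$ the solution is $\boldsymbol\phi=q\mathbf z^0$. Hence, for $k\ge1$,
\begin{equation}
\mathbf Z_k(\epsilon)=-\epsilon\,\Gamma_k\mathbf Y_k+O(\epsilon^2),\qquad
\mathbf Y_k=\sum_ep_e^{\,k+1}\mathbf L^{-1}\mathbf d_e .
\end{equation}

Infinitely many $\Gamma_k$ are nonzero, and the corresponding $\mathbf Y_k$ span $\mathbb R^M$. Indeed, a vector $\mathbf c$ orthogonal to them satisfies $\sum_e(\mathbf c^\top\mathbf L^{-1}\mathbf d_e)p_e^{k+1}=0$ for arbitrarily large $k$. The $p_e$ are positive and distinct, so the largest one with a nonzero coefficient would dominate the sum. All coefficients must therefore vanish, which forces $\mathbf c=0$.

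It follows that some determinant $\det[\mathbf Z_{k_1},\dots,\mathbf Z_{k_M}]$ is a nonzero polynomial in $\epsilon$. The components of $\mathbf z$ are thus independent for all but finitely many $\epsilon>0$.

Dividing all conductances by $\epsilon$ restores $\Gamma$, changes $a_e$ to $a_e/\epsilon$, and only rescales $q$. So almost every ray in the space of off-conductances contains finitely many exceptional points. The exceptional set is Borel: for each pattern of signs of the $p_e$, it is defined by the vanishing of countably many rational functions. Integration in polar coordinates shows that it has measure zero. \qed
\end{proof}

\begin{lemma}\label{lem:wronskian}
If the conclusions of Lemmas~\ref{lem:distinct} and~\ref{lem:rank} hold, there are admissible $A$, $t_r$ and $\xi_0$ for which $\mathbf R$ is analytic near $\xi_0$ and the matrix
\[
\mathbf Q=\bigl[\mathbf R(\xi_0),\ \mathbf R'(\xi_0),\ \dots,\ \mathbf R^{(N_r-1)}(\xi_0)/(N_r-1)!\bigr]
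\]
is invertible.
\end{lemma}
\begin{proof}
Let the active contact start in state $\xi\in[x_*/4,x_*/2]$. Write $s=At$, $\Phi=At_r$ and $\omega=V_{\rm set}/A$. Let $P_e(\mathbf x)$ be the fraction of the applied voltage across junction $e$, where $e$ now ranges over the bulk and the active contact.

At the start of the read, all $P_e$ are positive, uniformly in $\xi$. Each state moves by at most $\Phi$. Fix $\Phi<x_*$ so small that all $P_e$ stay above some $P_{\min}>0$. For $\omega<P_{\min}$, every junction is then above threshold, and Eq.~\eqref{eq:state} becomes
\begin{equation}
dx_e/ds=P_e(\mathbf x)-\omega,\qquad 0\le s\le\Phi .
\end{equation}
The bulk states are nonnegative, so the right-hand side is analytic. Consequently $\mathbf R/A$ is jointly analytic in $(\xi,\omega)$, up to and including $\omega=0$.

Consider $\omega=0$. Let $\boldsymbol\phi$ be the time integral of the bulk node voltages, and $q$ the charge that has entered the hub. Then $x_e=\mathbf d_e^\top\boldsymbol\phi$ in the bulk, and the charge through edge $e$ is $\int g_e\,dx_e=\Psi_e(x_e)$. Charge conservation is therefore Eq.~\eqref{eq:flux}. For small $\Phi$ this gives $\boldsymbol\phi=\boldsymbol\phi(q)$, so the node voltages divided by $A$ are
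\begin{equation}\label{eq:Jz}
d\boldsymbol\phi/ds=J\,\mathbf z(q),\qquad J=dq/ds>0 .
\end{equation}

By the end of the pulse, the contact state has increased by $\ell=\Phi-\phi_h(q)>0$, and $q=\int_\xi^{\xi+\ell}g_c(x)\,dx$. If this final $q$ were independent of $\xi$, then $\ell$ would be too, and differentiation would give $g_c(\xi+\ell)=g_c(\xi)$. This contradicts $\Gamma'>0$. Hence $q$ sweeps an interval as $\xi$ varies.

The components of $\mathbf z$ are analytic, so they remain independent on that interval. Multiplication by the common positive factor $J$ preserves independence. By Eq.~\eqref{eq:Jz}, the $N_r$ components of $\mathbf R/A$ are therefore independent analytic functions of $\xi$. The Wronskian of such functions is not identically zero \cite{bostan}. Choose an interior point $\xi_0$ where it is nonzero. By continuity it remains nonzero for small $\omega>0$, that is, for large $A$ with $t_r=\Phi/A\le\Delta/4$. \qed
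\end{proof}

\paragraph{Proof of Theorem~\ref{thm:generic}.}
Taylor's theorem and Lemma~\ref{lem:wronskian} give, uniformly for $\tilde u\in I$,
\begin{equation}\label{eq:flat}
\operatorname{diag}(1,\alpha^{-1},\dots,\alpha^{1-N_r})\,\mathbf Q^{-1}\mathbf R(\xi_0+\alpha\tilde u)
=(1,\tilde u,\dots,\tilde u^{N_r-1})^\top+O(\alpha).
\end{equation}
Let $p$ be the best polynomial approximation to $F$. Multiplying Eq.~\eqref{eq:flat} by the coefficient vector of $p$, and taking $w_0=1-\gamma$, proves (a).

For (b), note that a least-squares fit is unchanged by an invertible linear change of features. After the change in Eq.~\eqref{eq:flat}, the features converge to a basis of $\mathcal P$. The Gram matrix of that basis on the training set is nonsingular because $\Lambda<\infty$. As $\alpha\to0$, the fit thus converges uniformly to the least-squares fit $P\in\mathcal P$.

Put $P_*=(1-\gamma)u+p(\tilde u)$. On the training set, $P-P_*$ is an orthogonal projection of $F-p$, so its rms is at most $E(F)$. Its maximum on $I^2$ is then at most $\Lambda E(F)$, and $P$ has error at most $(1+\Lambda)E(F)$. For fixed small $\alpha$, ridge regression converges to least squares as $\lambda\to0$. This proves (b).

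For the MG bound, use the partial fractions
\[
f(y)=\sum_{\zeta^{10}=-1}\frac{\zeta^2}{10(\zeta-y)} .
\]
Write $y=0.75(1+t)$ with $|t|\le1$, and $\zeta=0.75(1+\chi)$. With $\Omega=\chi+\sqrt{\chi^2-1}$ on the branch $|\Omega|>1$,
\[
\frac1{\zeta-y}=\frac{1}{0.75\sqrt{\chi^2-1}}\Bigl(1+2\sum_{k\ge1}\Omega^{-k}T_k(t)\Bigr).
\]
Every pole has $|\zeta|=1$ and $|\zeta-1.5|\ge(3.25-3\cos(\pi/10))^{1/2}>0.629$. Therefore
\[
0.75\,|\chi^2-1|^{1/2}=|\zeta-1.5|^{1/2}>0.79,\qquad
\frac{|\Omega|+|\Omega|^{-1}}2=\frac{1+|\zeta-1.5|}{1.5}>1.086 .
\]
The second inequality gives $|\Omega|>1.5$. The $k$th Chebyshev coefficient of $f$ is thus at most $(2/0.79)\,1.5^{-k}$ in magnitude. Summing over $k\ge N_r$ and multiplying by $\beta$ gives $E(\beta f)<1.6\times1.5^{-N_r}$. \qed

\medskip
Arbitrarily weak disorder with a probability density meets the hypothesis of Theorem~\ref{thm:generic} almost surely. Identical junctions are also covered whenever the graph gives distinct nonzero $|p_e|$, apart from finitely many values of the common off-conductance. If the contacts differ from one another, the proof applies to each separately, with pulse parameters and a weight vector for each electrode.

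\subsection{Noise-Tolerant Features from Graded Networks}

The graded network uses the switching threshold as its nonlinearity, so that $\alpha$ can remain fixed as the network grows. Its bulk has $m$ parallel branches. Branch $i$, for $0\le i<m$, has a single node, joined to the hub with off-conductance $1/\pi_i$ and to ground with off-conductance $1/(1-\pi_i)$, in a fixed unit of conductance. Each unformed branch thus has conductance $1$. The contacts have $a_c=\kappa=m$.

\paragraph{Proof of Theorem~\ref{thm:graded}.}
At the start of a read, the hub voltage is
\[
U(\tilde u)=A\,\frac{1+\Gamma(\xi_0+\alpha\tilde u)}{2+\Gamma(\xi_0+\alpha\tilde u)},
\]
independently of $m$. Take $\xi_0=x_*/2$, and choose $A$ so that $U=1.25V_{\rm set}$ at $\alpha=0$. For small $\alpha$, the function $U$ is increasing and maps $I$ into $[1.2V_{\rm set},1.3V_{\rm set}]$. Define
\[
U_i=U(0.04+1.46\,i/m),\qquad \pi_i=V_{\rm set}/U_i\in[0.76,0.84].
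\]

During the read, each conductance changes by a relative amount $O(t_r)$, and each voltage by $O(t_r)$. Here and below the constants are independent of $i$ and $m$. For small $t_r$, the junctions to ground stay below threshold and remain at zero. The junction from the hub to node $i$ leaves zero only if its voltage exceeds $V_{\rm set}$, in which case its voltage stays above $V_{\rm reset}$ throughout. It therefore obeys $\dot x=(v-V_{\rm set})_+$, and ends the read at
\[
x_i=t_r\pi_i(U-U_i)_++O(t_r^2).
\]
The sampled voltages of the hub and node $i$ satisfy $V_h=U+O(t_r)$ and
\[
\frac{V_i}{V_h}=\frac{\pi_i^{-1}+\Gamma(x_i)}{\pi_i^{-1}+(1-\pi_i)^{-1}+\Gamma(x_i)} .
\]
Expanding in $x_i$ gives
\begin{equation}\label{eq:relu}
\frac{V_i-(1-\pi_i)V_h}{t_r\,\Gamma'(0)\,\pi_i^3(1-\pi_i)}=U\,(U-U_i)_++O(t_r).
\end{equation}

Define $H$ by $U H(U)=\beta f(\tilde u)$, where $U=U(\tilde u)$. Its piecewise linear interpolant at $U_0,\dots,U_m$ can be written
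\[
S(U)=H(U_0)+\sum_{i<m}c_i(U-U_i)_+,\qquad \sum_i|c_i|\le\max|H'|+\int|H''| ,
\]
since $c_0$ is the first slope and the other $c_i$ are changes of slope. Take as readout $H(U_0)V_h$ plus the sum of $c_i$ times the left side of Eq.~\eqref{eq:relu}, with $w_0=1-\gamma$. Then $\|\mathbf W\|_1=O(1/t_r)$, and under noise $\mathbf W\mathbf r$ equals $US(U)+O(t_r+\eta/t_r)$.

It remains to bound the interpolation error. The standard estimate gives
\begin{equation}\label{eq:spline}
|US(U)-\beta f(\tilde u)|\le\frac{1.46^2}{8m^2}\,(\max U)(\max|H''|)(\max U')^2 .
\end{equation}
As $\alpha\to0$, $U$ tends to a positive constant, $U'/\alpha$ tends to a positive constant, and $U''=O(\alpha^2)$. By the chain rule, the product of the last three factors in Eq.~\eqref{eq:spline} tends to $\beta\max_I|f''|$. With $\sigma=y^{10}$,
\[
|f''|=\frac{10\,\sigma^{0.9}\,|9\sigma-11|}{(1+\sigma)^3}\le\frac{\max(110\,\sigma^{0.9},\,90\,\sigma^{1.9})}{(1+\sigma)^3}<18,
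\]
as the two ratios are largest at $\sigma=3/7$ and $\sigma=19/11$. The limit is thus below $3.6$. Fix $\alpha$ so that the product is at most $3.7$. The right side of Eq.~\eqref{eq:spline} is then below $m^{-2}$. \qed

\subsection{Long-Horizon Prediction Analysis}\label{sec:long}

\paragraph{Phase Space.}
Proposition~\ref{prop:loop} is proved as follows. The function $f$ is unimodal with maximum $0.9\times9^{-1/10}$, so $0.0255<f<0.723$ on $I$. Equation~\eqref{eq:mg} therefore maps $I^2$ into $[0.0411,1.4946]$. An error of at most $10^{-3}$ keeps the result in $I$. By induction, both $y$ and $\hat y$ stay in $I$ forever.

Next, $f'=(1-9\sigma)/(1+\sigma)^2$ lies in $[-81/40,1]$, so $\beta f$ has Lipschitz constant $0.405$. The quantity $D_n=|u_n-y[n]|+\delta/0.305$ then satisfies
\[
D_{n+1}\le0.9D_n+0.405D_{n-\tau},\qquad D_n=\delta/0.305\quad(-\tau\le n\le0).
\]
For $\mu=1.055$ and $\tau\ge18$, one has $\mu^\tau(\mu-0.9)>0.406$. Induction gives $D_n\le(\delta/0.305)\mu^{n+\tau}$, which proves the first bound in Eq.~\eqref{eq:loop}. Summing the squares as a geometric series proves the second, since $(1-\mu^{-2})^{-1/2}/0.305<10.3$. \qed

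\paragraph{Power Spectral Density.}
The same bound controls the Jensen--Shannon (JS) distance between the normalised periodograms of the predicted and true signals. Remove the mean of each signal over the window, and scale each to unit Euclidean norm. By the Parseval and Cauchy--Schwarz inequalities, the total variation distance between the periodograms is at most the Euclidean distance between these unit vectors. That distance is at most $2\|\hat y-y\|/\|y-\bar y\|$, and $\|y-\bar y\|\ge(y_{\max}-y_{\min})/\sqrt2$. The JS divergence is at most the total variation distance \cite{lin}, so
\begin{equation}
\text{JS distance}\le(8T)^{1/4}\sqrt{\mathrm{NRMSE}} .
\end{equation}
At $T=500$, the generic rows of Table~\ref{tab:main} give less than $0.08$ for $N_r=100$, and less than $10^{-33}$ for $N_r=475$. The mean JS distances in Ref.~\cite{rajesh} lie between $0.172$ and $0.271$.

\paragraph{Scaling with Network Size.}
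By Theorem~\ref{thm:generic} and Eq.~\eqref{eq:loop}, each readout node extends the guaranteed noise-free horizon by approximately $\ln1.5/\ln1.055\approx7.6$ steps. For $N_r=475$, under the conditions of Table~\ref{tab:main}, the NRMSE is still below $10^{-11}$ at $T=3000$.

For general analytic nonlinearities, the rate of Theorem~\ref{thm:generic} cannot be improved. Rescale $I$ to $[-1,1]$, and fix $\rho>1$. Let $\mathcal F_\rho$ consist of the real functions that extend analytically, with modulus at most $1$, to the interior of the ellipse with foci $\pm1$ and semi-axis sum $\rho$. Every $F\in\mathcal F_\rho$ has $E(F)\le2\rho^{1-N_r}/(\rho-1)$ \cite[Thm.~8.2]{trefethen}. The converse is a classical $n$-width argument \cite{pinkus}, applied here to reservoirs.

\begin{proposition}\label{prop:lower}
Consider any reservoir with $K$ fixed features of the input history, including the current input. For some $F\in\mathcal F_\rho$, every linear readout has one-step error at least $\frac12(\rho-1)\rho^{-K-1}$ on some history in $I$.
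\end{proposition}
\begin{proof}
Take $K+1$ histories whose delayed values $\tilde u_j$ are the $K+1$ Chebyshev--Gauss points. Their feature vectors satisfy a nontrivial linear relation, with coefficients $c_j$. Let $p$ be the polynomial of degree at most $K$ with $p(\tilde u_j)=\operatorname{sgn}c_j$. By discrete orthogonality, its Chebyshev coefficients are at most $2$ in magnitude. Since $|T_k|\le\rho^k$ in the ellipse, $F=\frac12(\rho-1)\rho^{-K-1}p$ belongs to $\mathcal F_\rho$.

Sum the $K+1$ prediction errors with weights $c_j$. The readout and the term $(1-\gamma)u$ cancel, leaving a quantity of magnitude $\frac12(\rho-1)\rho^{-K-1}\sum_j|c_j|$. At least one error is therefore as large as claimed. \qed
\end{proof}

With $K=N_r+1$, the upper and lower bounds differ by the factor $4\rho^3/(\rho-1)^2$, which is independent of network size. In the worst case over this class, a generic nanowire network is thus within a constant factor of every reservoir with the same number of features, whether those features are physical or virtual.

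\section{Conclusion}

This study established guarantees for autonomous MG prediction with threshold-memristive nanowire networks, using one sample per readout node and timestep. Under a cyclic pulse drive, a generic network of any 2-connected topology has a one-step error that decays exponentially with the number of readouts. Its guaranteed horizon grows linearly, and its predictions remain bounded indefinitely. A graded network of 497 nodes has a guaranteed accuracy above 99.3\% over 100 steps at $\tau=18$ and $21$, with a noise tolerance that scales polynomially with the error. Within the circuit model, both results improve on the accuracies of about 90\% previously obtained with VNs.

The guarantees depend on contacts addressed with the correct period, and on sufficiently small amplitudes or sufficiently short pulses. They do not establish convergence for the single-signal drive of Ref.~\cite{rajesh}. Open problems include evaluating the noise constants for measured junctions, bounding $\Lambda$ for training on a single MG orbit, and finding well-conditioned readouts for self-assembled networks.

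\begin{thebibliography}{99}
\bibitem{bostan} Bostan, A., Dumas, P.: Wronskians and linear independence. Amer. Math. Monthly \textbf{117}(8), 722--727 (2010)
\bibitem{corinto} Corinto, F., Forti, M.: Memristor circuits: flux--charge analysis method. IEEE Trans. Circuits Syst. I \textbf{63}(11), 1997--2009 (2016)
\bibitem{driscoll} Driscoll, T.A., Fornberg, B.: Interpolation in the limit of increasingly flat radial basis functions. Comput. Math. Appl. \textbf{43}, 413--422 (2002)
\bibitem{gauthier} Gauthier, D.J., Bollt, E., Griffith, A., Barbosa, W.A.S.: Next generation reservoir computing. Nat. Commun. \textbf{12}, 5564 (2021)
\bibitem{hochstetter} Hochstetter, J., et al.: Avalanches and edge-of-chaos learning in neuromorphic nanowire networks. Nat. Commun. \textbf{12}, 4008 (2021)
\bibitem{jaeger} Jaeger, H., Haas, H.: Harnessing nonlinearity: predicting chaotic systems and saving energy in wireless communication. Science \textbf{304}, 78--80 (2004)
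\bibitem{kamsma} Kamsma, T.M., et al.: Echo state and band-pass networks with aqueous memristors: leaky reservoir computing with a leaky substrate. arXiv:2505.13451 (2025)
\bibitem{liang} Liang, X., et al.: Rotating neurons for all-analog implementation of cyclic reservoir computing. Nat. Commun. \textbf{13}, 1549 (2022)
\bibitem{lin} Lin, J.: Divergence measures based on the Shannon entropy. IEEE Trans. Inf. Theory \textbf{37}(1), 145--151 (1991)
\bibitem{mackey} Mackey, M.C., Glass, L.: Oscillation and chaos in physiological control systems. Science \textbf{197}, 287--289 (1977)
\bibitem{milano} Milano, G., Chakrabarty, T., Ricciardi, C.: Mackey-Glass time series forecasting by nanowire networks. In: IEEE MetroXRAINE, pp. 989--994 (2023)
\bibitem{pinkus} Pinkus, A.: $n$-Widths in Approximation Theory. Springer (1985)
\bibitem{rajesh} Rajesh, A., Xu, Y., Ngampruetikorn, W., Kuncic, Z.: Autonomous chaotic time series prediction using physical neuromorphic networks. arXiv:2609.06395 (2026)
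\bibitem{sheldon} Sheldon, F.C., Kolchinsky, A., Caravelli, F.: Computational capacity of LRC, memristive, and hybrid reservoirs. Phys. Rev. E \textbf{106}, 045310 (2022)
\bibitem{trefethen} Trefethen, L.N.: Approximation Theory and Approximation Practice. SIAM (2013)
\bibitem{xu2025} Xu, Y., Gottwald, G.A., Kuncic, Z.: Learning chaotic dynamics with neuromorphic network dynamics. APL Mach. Learn. \textbf{3}(4), 046104 (2025)
\end{thebibliography}
\end{document}
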